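\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\DSR}{\mathsf{DSR}}
\newcommand{\BP}{\mathsf{B}}
\newcommand{\pmax}{\mathbb{P}_{\mathrm{max}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rge}{\mathrm{rge}}
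\newcommand{\cP}{\mathscr{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\hp}{\mathfrak{p}}
\newcommand{\hq}{\mathfrak{q}}
\newcommand{\hr}{\mathfrak{r}}
\newcommand{\hs}{\mathfrak{s}}
\newcommand{\hw}{\mathfrak{w}}
\newcommand{\hP}{\mathfrak{P}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\less}{\mathord{<}}

\begin{document}

\title[Wide squares over Nairian models]{Wide squares and diagonal reflection over Nairian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blue, Larson and Sargsyan forced over a minimal Nairian model to obtain a model of $\ZFC+\MM^{++}(\mathfrak c)$ with no square sequences of countable width. We prove that their model satisfies diagonal stationary reflection at every regular $\lambda\geq\omega_2$, with reflection points of every possible uncountable cofinality. Consequently, the following statements are jointly consistent relative to a Woodin limit of Woodin cardinals:
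\begin{enumerate}
\item $\square(\lambda,\less\theta)$ fails for every regular $\lambda\geq\omega_2$ and every cardinal $\theta<\lambda$;
\item for all uncountable regular $\kappa<\lambda$, any $\kappa$ many stationary subsets of $\lambda$ consisting of ordinals of countable cofinality reflect together at an ordinal of cofinality $\kappa$.
\end{enumerate}
Martin's Maximum does not imply (1). The bound on $\theta$ is sharp in the model at every successor of a regular cardinal $\geq\omega_2$.
\end{abstract}

\subjclass[2020]{03E05, 03E35, 03E45, 03E57, 03E60}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the width of the coherent sequences that can be threaded in a forcing extension of a Nairian model. These models of determinacy are built from HOD together with countable sequences of ordinals. Blue, Larson and Sargsyan introduced them in \cite{BLS1}, where they used them to show that, for each $n<\omega$, the theory
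\[\ZFC+\MM^{++}(\mathfrak c)+\forall i\in[2,n]\ \neg\square(\omega_i,\omega)\]
is consistent relative to a Woodin limit of Woodin cardinals \cite[Theorems 2.4 and 2.9]{BLS1}. In \cite{BLS2} they obtained $\neg\square(\lambda,\omega)$ for all regular $\lambda\geq\omega_2$ at once. We keep their hypothesis and remove the restriction to countable width.

\begin{theorem}\label{thm:intro}
If $\ZFC$ is consistent with a Woodin limit of Woodin cardinals, then $\ZFC+\MM^{++}(\mathfrak c)$ is consistent with the statement that $\square(\lambda,\less\theta)$ fails for every regular $\lambda\geq\omega_2$ and every cardinal $\theta<\lambda$.
\end{theorem}

Thus $\square(\omega_{n+2},\omega_n)$ fails for all $n<\omega$, as does $\square(\aleph_{\omega+1},\less\aleph_\omega)$. Except at successors of singular cardinals, this determines which of the principles $\square(\lambda,\theta)$ hold in the model (Corollary \ref{cor:exact}).

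\subsection{Beyond countable width}
The threads in \cite{BLS1,BLS2} come from an argument of \cite{CLSSSZ}. One passes to a generic extension of the determinacy model that contains the Nairian model. There the sequence has length of cofinality $\omega_2$, so $\MM(\mathfrak c)$ threads it. A definability argument then returns a thread to the smaller model.

It is suggested in \cite{BLS1} that width $\omega_1$ should also be attainable. Larger widths require a different argument, because in the outer model all the relevant cardinals above $\omega_2$ are collapsed. Nor would it be enough to force Martin's Maximum. That axiom refutes $\square(\lambda,\omega_1)$, and this width is sharp for it \cite{Fu}.

We argue instead by stationary reflection. The principle we prove is a form of Fuchs's diagonal reflection \cite{Fu}, which extends a principle of Larson \cite{La}. It is usually obtained at consecutive cardinals by collapsing supercompact cardinals. We have only $\pmax$ and a sequence of closed forcings that restore the Axiom of Choice, so the reflection has to come from the Nairian model itself.

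\subsection{Baire category inside a prescribed hull}
To produce a reflection point of cofinality $\kappa$, we build a descending $\kappa$-sequence of conditions together with an increasing sequence of elementary submodels. At a stage of countable cofinality the construction hands us a model $M$. We must then find a lower bound that forces $M\cap\lambda$ into a given stationary set.

Whether this can be done is a question of Baire category over a countable hull. Such arguments go back to Woodin's construction of an $\omega_1$-dense ideal from determinacy. Mohammadpour and Sargsyan \cite{MS} extended them to Nairian models, for hulls that are typical for the supercompactness measure on $\cP_{\omega_1}(X)$. Goldberg and Sargsyan \cite{GS} proved that this measure is unique, and that Nairian models have many measurable cardinals.

A set of hulls of measure one does not suffice here, since our hull must lie inside $M$. We isolate what is needed as a principle $\BP_\nu$ (Definition \ref{def:B}). Part 1 derives reflection from $\BP_\nu$ by forcing. Part 2 proves $\BP_\nu$ from the analysis of iteration trees in \cite[\S9]{BLS1}. The main point there is that, between two consecutive strong cardinals, the direct limit map of a hod pair depends only on data which the Nairian model can see.

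\subsection{The remaining case}
Theorem \ref{thm:intro} does not address the widest principle, $\square(\lambda,\less\lambda)$. In our model it fails at $\omega_2$ and holds at every larger successor of a regular cardinal. Proposition \ref{prop:barrier} shows that the latter cannot be avoided by a simple change of forcing. We have not decided the one remaining case.

\begin{question}
In the model of Theorem \ref{thm:main}, does $\square(\mu^+,\mu)$ fail for singular $\mu$?
\end{question}

\section{Preliminaries}

\subsection{Square and reflection principles}
Let $\lambda$ be regular and uncountable. A \emph{coherent sequence} on $\lambda$ assigns to each limit $\alpha<\lambda$ a nonempty set $\mC_\alpha$ of clubs in $\alpha$, in such a way that $C\cap\beta\in\mC_\beta$ whenever $C\in\mC_\alpha$ and $\beta<\alpha$ is a limit point of $C$. A \emph{thread} is a club $C\subseteq\lambda$ with $C\cap\beta\in\mC_\beta$ for all of its limit points $\beta<\lambda$. The principle $\square(\lambda,\less\theta)$ says that some coherent sequence with every $|\mC_\alpha|<\theta$ has no thread. The principle $\square(\lambda,\theta)$ is $\square(\lambda,\less\theta^+)$. We put $S^\lambda_\omega=\{\alpha<\lambda:\cf(\alpha)=\omega\}$.

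\begin{definition}[$\DSR(\kappa,\lambda)$]
Let $\kappa<\lambda$ be uncountable regular cardinals. Then $\DSR(\kappa,\lambda)$ is the following statement. For every matrix $\langle S_{\alpha,i}:\alpha<\lambda,\ i<\kappa\rangle$ of stationary subsets of $S^\lambda_\omega$, there are $\gamma<\lambda$ of cofinality $\kappa$ and a club $F\subseteq\gamma$ such that $S_{\alpha,i}\cap\gamma$ is stationary in $\gamma$ for all $\alpha\in F$ and $i<\kappa$.
\end{definition}

The rows cannot be longer, since $\kappa^+$ disjoint sets cannot all reflect at an ordinal of cofinality $\kappa$.

\begin{theorem}[Fuchs and Lambie-Hanson {\cite[Theorem 2.1]{FLH}}]\label{thm:FLH}
Let $1<\theta<\lambda$ be cardinals with $\lambda$ regular, and let $S\subseteq\lambda$ be stationary. Suppose that for every matrix $\langle S_{\alpha,i}:\alpha<\lambda,\ i<j_\alpha\rangle$ of stationary subsets of $S$ with each $j_\alpha<\theta$, there are $\gamma<\lambda$ of uncountable cofinality and a stationary $F\subseteq\gamma$ such that $S_{\alpha,i}\cap\gamma$ is stationary for all $\alpha\in F$ and $i<j_\alpha$. Then $\square(\lambda,\less\theta)$ fails.
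\end{theorem}

\subsection{The minimal Nairian model and $\BP_\nu$}\label{sec:setting}
Our setting is that of \cite[Theorem 8.1 and \S10.1]{BLS1}. So $V$ is the derived model of a hod premouse $\mV$. It satisfies $\mathsf{AD}_\bR+\DC+V=L(\cP(\bR))$, Hod Pair Capturing, and ``$\Theta$ is regular''. The direct limit $\mH$ of the iterates of $\mV$ represents HOD below $\Theta$.

In $\mH$ there is a cutpoint Woodin cardinal $\delta$ such that the least inaccessible limit $\xi$ of $\less\delta$-strong cardinals is a limit of Woodin cardinals. For $\gamma\leq\xi$ let
\[N|\gamma=L_\gamma\Big(\mH,\bigcup_{\beta<\gamma}\beta^\omega\Big),\qquad N=N|\xi.\]
Then $N$ is a minimal Nairian model in the sense of \cite{BLS2}. By a theorem of Sargsyan, this setting is consistent relative to a Woodin limit of Woodin cardinals; see \cite[\S1.1 and Theorem 2.7]{BLS1}.

From now on \emph{strong} means $\less\delta$-strong in $\mH$. Let $\langle\kappa_\alpha:\alpha<\xi\rangle$ list the strong cardinals below $\xi$ and their limits in increasing order. Each $\kappa_\alpha$ is a limit of Woodin cardinals of $\mH$. By its construction, $N|\kappa_\alpha$ is in $N$ a surjective image of $\kappa_\alpha^\omega$.

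\begin{theorem}[{\cite[\S10]{BLS1}, \cite[Theorem 1.3]{BLS2}}]\label{thm:N}\
\begin{enumerate}
\item $N\models\ZF+\DC$, and every $\omega$-sequence of members of a set in $N$ belongs to $N$.
\item If $\beta<\xi$, then $N$ contains each subset of $\beta^\omega$ that is ordinal definable from a member of $\beta^\omega$.
\item In $N$, $\kappa_0=\Theta$, and $\kappa_{\alpha+1}$ is the supremum of the ordinals onto which $\kappa_\alpha^\omega$ maps. The cardinal $\kappa_\alpha$ is regular in $N$ exactly when $\alpha$ is $0$ or a successor. In that case it is strong, and $\kappa_{\alpha+1}=(\kappa_\alpha^+)^N$.
\item If $\kappa_\alpha$ is regular in $N$ and $\beta<\kappa_\alpha$, then $\cP(\beta^\omega)\cap N\subseteq N|\kappa_\alpha$, and no function in $N$ maps $\beta^\omega$ cofinally into $\kappa_\alpha$.
\end{enumerate}
\end{theorem}

Let $\sigma$ be a countable set. We call $e\in(\nu^\omega)^\omega$ \emph{generic over $\sigma$} if its finite initial segments belong to $\sigma$, and every dense subset of $\Col(\omega,\nu^\omega)=(\nu^\omega)^{<\omega}$ that belongs to $\sigma$ contains one of them.

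\begin{definition}[$\BP_\nu$]\label{def:B}
The principle $\BP_\nu$ says that for every $B\subseteq(\nu^\omega)^\omega$ there are $U\subseteq(\nu^\omega)^{<\omega}$ and a set $z$ with the following property. Suppose that
\begin{enumerate}
\item $\Omega$ is a limit ordinal and $z\in M\prec V_\Omega$, and
\item either $\nu\subseteq M$, or $\nu$ is regular and $M\cap\nu$ is an ordinal.
\end{enumerate}
Then each countable subset of $V_\Omega$ is contained in a countable $\tau\prec(V_\Omega,\in,M)$ such that, for every $e$ generic over $\tau\cap M$,
\[e\in B\iff\exists n\ (e\rest n\in U).\]
\end{definition}

The next theorem is proved in Part 2.

\begin{theorem}\label{thm:B}
For every $\alpha<\xi$, $N\models\BP_{\kappa_\alpha}$.
\end{theorem}

\subsection{Forcing Choice}
The class forcing of \cite{BLS2} is $\pmax$ followed by a full support iteration. The iteration has one factor for each $\lambda\geq\kappa_0$ that is regular in the final model. That factor is $\Col(\lambda,\cP(N|\mu)^N)$ if $\lambda$ is the successor of a singular cardinal $\mu$, and $\Col(\lambda,N|\lambda)$ otherwise.

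Fix an $N$-generic filter $G$ and let $W=N[G]$. For $\lambda\geq\omega_3$ regular in $W$, let $\bP_\lambda$ be the initial segment of the forcing that ends with the factor at $\lambda$. Let $\bP_{\omega_2}=\pmax$, and let $G_\lambda$ be the filter induced on $\bP_\lambda$. For regular $\rho<\lambda$, the quotient $\bP_\lambda/G_\rho$ consists of the conditions in $\bP_\lambda$ whose initial part lies in $G_\rho$. It is ordered by comparing the remaining parts, as evaluated by $G_\rho$.

The following summarizes \cite[\S2, Theorem 8.7 and its proof]{BLS2}; see also \cite[\S2.4]{MS}.\footnote{Those papers index the iteration by a hierarchy of ``$H$-like'' sets. We have used Theorem \ref{thm:N}(3) and (4) to restate their results in terms of the $\kappa_\alpha$.}

\begin{theorem}[Blue, Larson and Sargsyan]\label{thm:W}
The model $W$ satisfies $\ZFC+\MM^{++}(\mathfrak c)$, and $2^\kappa=\kappa^+$ holds in $W$ for all $\kappa\geq\omega_1$. Its cardinals above $\omega_2$ are the $\kappa_\alpha$, together with one cardinal between $\kappa_\alpha$ and $\kappa_{\alpha+1}$ for each limit $\alpha$ of countable cofinality. If $\omega_2\leq\rho<\lambda$ are regular in $W$, then
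\begin{enumerate}
\item $\bP_\rho$ is countably closed in $N$;
\item $N[G_\rho]$ satisfies $\DC_\rho$ and is closed under $\rho$-sequences in $W$;
\item in $N[G_\rho]$, every descending sequence in $\bP_\lambda/G_\rho$ of length at most $\rho$ has a lower bound.
\end{enumerate}
\end{theorem}

In particular, $N$ is closed under $\omega$-sequences in $W$. Our main theorem, which implies Theorem \ref{thm:intro}, is the following.

\begin{theorem}\label{thm:main}
The following hold in $W$.
\begin{enumerate}
\item $\DSR(\kappa,\lambda)$ holds for all uncountable regular $\kappa<\lambda$.
\item $\square(\lambda,\less\theta)$ fails for every regular $\lambda\geq\omega_2$ and every cardinal $\theta<\lambda$.
\end{enumerate}
\end{theorem}

\part{Reflection in the extension}

In this part we prove Theorem \ref{thm:main}, assuming Theorem \ref{thm:B}. Cardinalities, successors and regularity are computed in $W$ unless we say otherwise.

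\section{Generic conditions}

For regular $\lambda\geq\omega_3$ put
\[\nu(\lambda)=\begin{cases}\mu&\text{if $\lambda=\mu^+$ and $\cf(\mu)=\omega$,}\\ \lambda&\text{otherwise.}\end{cases}\]
By Theorem \ref{thm:W}, $\nu(\lambda)$ is one of the $\kappa_\alpha$.

\begin{lemma}\label{lem:size}
Let $\lambda\geq\omega_3$ be regular. In $N$ there is a dense set $\bP^-_\lambda\subseteq\bP_\lambda$, containing the trivial condition, such that $\nu(\lambda)^\omega$ maps onto $\bP_\lambda^-\times\lambda$.
\end{lemma}

\begin{proof}
Put $\bP^-_{\omega_2}=\pmax$. We count names by induction on $\lambda$. The resulting dense sets and their codings are defined uniformly in $\lambda$.

Suppose that $\lambda=\rho^+$ with $\rho$ regular. Consider a name for a sequence of length $\alpha<\lambda$ from $N|\lambda$. It is determined by the partial function that sends $(p,i)\in\bP^-_\rho\times\alpha$ to the value which $p$ forces at $i$. The set $\bP^-_\rho\times\alpha$ is a surjective image of $\beta^\omega$ for some $\beta<\lambda$. By Theorem \ref{thm:N}(4), the function is therefore coded by a member of $N|\lambda$. So a dense subset of $\bP_\lambda$ is a surjective image of $N|\lambda$, and hence of $\lambda^\omega$.

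Suppose that $\lambda=\mu^+$ with $\mu$ singular. We code each coordinate below $\mu$ in the same way, by recording the values that are forced. This shows that a condition of the inverse limit at $\mu$ is equivalent to one coded by a subset of $N|\mu$.

A condition of the last factor is coded by some $x\subseteq N|\mu$ in $W$. For $\kappa_{\alpha+1}<\mu$, the set $x\cap N|\kappa_{\alpha+1}$ belongs to $N[G_{\kappa_{\alpha+1}}]$, so it has a name coded in $N|\mu$. Choose such codes along a cofinal sequence of length $\cf(\mu)$. The sequence of codes belongs to $N[G_\rho]$ for some regular $\rho<\mu$. So it has in turn a name coded by a subset of $N|\mu$ in $N$. It follows that a dense subset of $\bP_\lambda$ is a surjective image of $\cP(N|\mu)^N$.

If $\cf(\mu)>\omega$, then $\cP(N|\mu)^N\subseteq N|\lambda$ by Theorem \ref{thm:N}(4). If $\cf(\mu)=\omega$, then each member of $\cP(N|\mu)^N$ is the union of an $\omega$-sequence from $N|\mu$, so $\mu^\omega$ maps onto $\cP(N|\mu)^N$.

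In all cases $\nu(\lambda)^\omega$ maps onto $\lambda$, by Theorem \ref{thm:N}(3).
\end{proof}

It follows that $|\bP_\rho^-|\leq\rho$ for every regular $\rho\geq\omega_2$.

\begin{lemma}\label{lem:cover}
Let $\lambda\geq\omega_3$ be regular, let $Z\in N$, and let $X\in W$ be a subset of $Z$ with $|X|<\lambda$. Then there is $X'\in N$ with $X\subseteq X'\subseteq Z$ and $|X'|<\lambda$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is the range of some $f\colon\rho\to Z$, where $\omega_2\leq\rho<\lambda$ and $\rho$ is regular. Then $f$ has a $\bP_\rho$-name $\dot f$. Let $X'$ be the set of $x\in Z$ such that some $p\in\bP^-_\rho$ forces $\dot f(i)=x$ for some $i<\rho$. In $N$, the set $X'$ is a surjective image of a subset of $\bP_\rho^-\times\rho$. So $|X'|\leq\rho$.

Otherwise we may assume that $\lambda=\mu^+$ with $\mu$ singular. Write $X$ as a union of $\cf(\mu)$ sets of size less than $\mu$, and cover each of them as above. Apply the first case again to cover the family of these covers by a set $\mathcal X\subseteq\cP(Z)^N$ in $N$ with $|\mathcal X|<\mu$. Let $X'$ be the union of those members of $\mathcal X$ which are, in $N$, surjective images of a subset of some $\bP_\rho^-\times\rho$ with $\rho<\mu$. Then $X\subseteq X'\in N$ and $|X'|\leq\mu$.
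\end{proof}

We say that $G_\lambda$ is \emph{$M$-generic} if $G_\lambda\cap D\cap M\neq\emptyset$ for every dense $D\subseteq\bP_\lambda$ in $M$. As in the theory of proper forcing, a condition is \emph{$M$-generic} if it forces this.

\begin{lemma}\label{lem:models}
Let $\lambda\geq\omega_3$ be regular, and let $\Omega<\xi$ be a limit ordinal with $\lambda,\bP_\lambda\in V_\Omega^N$. In $W$, let $X\subseteq V_\Omega^N$ have size less than $\lambda$, and let $S\subseteq S^\lambda_\omega$ be stationary. Then there is $M\in N$ such that $X\subseteq M\prec V_\Omega^N$, $|M|<\lambda$, $M\cap\lambda\in S$, and $G_\lambda$ is $M$-generic.
\end{lemma}

\begin{proof}
In $W$, build a continuous increasing sequence $\langle X_i:i<\lambda\rangle$ of subsets of $V_\Omega^N$ of size less than $\lambda$, with $X_0=X$. By Lemma \ref{lem:cover} we can arrange that each $X_{i+1}$ belongs to $N$ and includes an elementary submodel of $(V_\Omega^N,\in,G_\lambda)$ which includes $X_i\cup i$.

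Choose $i\in S$ with $X_i\cap\lambda=i$, and let $M=X_i$. Then $M\prec(V_\Omega^N,\in,G_\lambda)$, so $G_\lambda$ is $M$-generic. Also $M$ is the union of an $\omega$-sequence of members of $N$, so $M\in N$.
\end{proof}

\section{Forcing an ordinal into a stationary set}\label{sec:active}

Fix regular cardinals $\omega_2\leq\rho<\lambda$ and a sequence $\langle S_\zeta:\zeta<\lambda\rangle\in W$ of stationary subsets of $S^\lambda_\omega$. The sequence belongs to $N[G_\lambda]$. Let $\dot S_\zeta$ denote the $\zeta$th term of a fixed $\bP_\lambda$-name for it. Put $\nu=\nu(\lambda)$.

We make the following definitions in $N$. Fix a surjection $\varphi\colon\nu^\omega\to\bP^-_\lambda\times\lambda$, and write $\varphi(y)=(a_y,\zeta_y)$. For $d\in(\nu^\omega)^{<\omega}$ define a condition $a(d)$ by recursion. Let $a(\emptyset)$ be trivial, and let
\[a(d^\frown\langle y\rangle)=\begin{cases}a_y&\text{if }a_y\leq a(d),\\ a(d)&\text{otherwise.}\end{cases}\]
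If $D\subseteq\Col(\omega,\nu^\omega)$ is dense, then
\begin{equation}\label{eq:proj}
\{a(d'):d\subseteq d'\in D\}\text{ is dense below }a(d).
\end{equation}
Indeed, one can first append a code for any member of $\bP^-_\lambda$ below $a(d)$, and then extend into $D$.

The \emph{index} of a nonempty finite or infinite sequence $d$ is $\zeta(d)=\zeta_{d(0)}$. For $e\in(\nu^\omega)^\omega$ let $\gamma(e)=\sup_n\zeta_{e(n)}$. Set
\[B=\{e:\text{some lower bound of }\langle a(e\rest n):n<\omega\rangle\text{ forces }\gamma(e)\in\dot S_{\zeta(e)}\}.\]
Let $U$ and $z$ be given by $\BP_\nu$ for $B$. We may assume that $U$ is closed under extension and that $\emptyset\notin U$.

Fix a limit ordinal $\Omega$ with all of these objects in $V_\Omega^N$. Let $\mM\in N$ be the set of all $M\in N$ such that
\begin{itemize}
\item $M\prec V_\Omega^N$ and $z,\varphi,\bP_\lambda\in M$,
\item $\bP_\rho^-\subseteq M$, where we regard $\bP_\rho$ as a suborder of $\bP_\lambda$, and
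\item $M\cap\lambda\in\lambda$, and $\nu\subseteq M$ if $\nu<\lambda$.
\end{itemize}
Each member of $\mM$ satisfies hypotheses (1) and (2) of Definition \ref{def:B}.

\begin{lemma}[in $N$]\label{lem:sequence}
Suppose that $M\in\mM$, that $\cf(M\cap\lambda)=\omega$, and that $r$ is $M$-generic. Let $d\in M\cap(\nu^\omega)^{<\omega}$, and let $A\subseteq M\cap\bP_\lambda$ be countable. Suppose that $r$ forces $A\cup\{a(d)\}\subseteq\dot G_\lambda$. Then there is $e\in(\nu^\omega)^\omega$ extending $d$ such that
\begin{enumerate}
\item $e\in B$ if and only if some $e\rest n$ belongs to $U$;
\item $\gamma(e)=M\cap\lambda$;
\item $r$ and the conditions $a(e\rest n)$, for $n<\omega$, have a common lower bound;
\item for each $a\in A$ there is $n$ with $a(e\rest n)\leq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\tau$ as in Definition \ref{def:B} so that it contains $r,d,\varphi,\bP_\lambda$ and includes both $A$ and a cofinal subset of $M\cap\lambda$. Let $\sigma=\tau\cap M$, so that $\sigma\prec M$. List the dense subsets of $\Col(\omega,\nu^\omega)$ that belong to $\sigma$ as $\langle D_n:n<\omega\rangle$.

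We choose increasing $d_n\in\sigma$ and decreasing $r_n\in\tau$ with $r_n\leq r$ and $r_n\leq a(d_n)$. Start with $d_0=d$; this is possible because $r$ is compatible with $a(d)$. Suppose that $d_n$ and $r_n$ are given. The set $\{a(d'):d_n\subseteq d'\in D_n\}$ belongs to $M$, and by \eqref{eq:proj} it is dense below $a(d_n)$. Since $r_n$ is $M$-generic, it is compatible with $a(d')$ for some $d'\in D_n\cap M$ extending $d_n$. As $\tau\prec(V_\Omega,\in,M)$, we can find in $\tau$ such a sequence $d_{n+1}$, together with a common extension $r_{n+1}$ of $r_n$ and $a(d_{n+1})$.

Let $e=\bigcup_nd_n$. It is generic over $\sigma$, which gives (1). By genericity $e$ enumerates $\sigma\cap\nu^\omega$. Hence $\gamma(e)=\sup(\sigma\cap\lambda)=M\cap\lambda$, which is (2). A lower bound of the $r_n$ witnesses (3).

For (4), let $a\in A$. The set of $d'$ such that $a(d')$ is either below $a$ or incompatible with $a$ is dense and belongs to $\sigma$. So it contains some $e\rest n$. The condition $a(e\rest n)$ is compatible with $r$, and $r$ forces $a\in\dot G_\lambda$. Therefore $a(e\rest n)\leq a$.
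\end{proof}

We use Lemma \ref{lem:sequence} once for each direction of the equivalence in (1).

\begin{lemma}\label{lem:meets}
For every $\zeta<\lambda$ there is $d\in U$ of index $\zeta$ with $a(d)\in G_\lambda$.
\end{lemma}

\begin{proof}
Otherwise some $b\in G_\lambda$ is incompatible with $a(d)$ for every $d\in U$ of index $\zeta$. Choose $y$ such that $a_y$ is trivial and $\zeta_y=\zeta$. By Lemma \ref{lem:models} there is $M\in\mM$ such that $y\in M$, $M\cap\lambda\in S_\zeta$, and $G_\lambda$ is $M$-generic. Let $r\leq b$ be an $M$-generic condition that forces $M\cap\lambda\in\dot S_\zeta$.

Apply Lemma \ref{lem:sequence} with $d=\langle y\rangle$ and $A=\emptyset$. By (2) and (3), the resulting $e$ belongs to $B$. So some $e\rest n$ belongs to $U$. It has index $\zeta$, and by (3) the condition $a(e\rest n)$ is compatible with $b$. This is a contradiction.
\end{proof}

\begin{lemma}[in $N$]\label{lem:active}
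Let $M,r,d,A$ be as in Lemma \ref{lem:sequence}, and suppose that $d\in U$. Then some lower bound of $A$ forces $M\cap\lambda\in\dot S_{\zeta(d)}$.
\end{lemma}

\begin{proof}
The sequence $e$ given by Lemma \ref{lem:sequence} extends $d$, so $e\in B$. By (2) and (4), a condition witnessing $e\in B$ is as required.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\subsection{Diagonal reflection}
Fix uncountable regular $\kappa<\lambda$ and a matrix $\langle S_{\alpha,i}:\alpha<\lambda,\ i<\kappa\rangle$ of stationary subsets of $S^\lambda_\omega$.

The case $\lambda=\omega_2$ is a standard consequence of $\MM^{++}(\mathfrak c)$. Let $\dot c$ be a $\Col(\omega_1,\omega_2)$-name for an increasing continuous cofinal map from $\omega_1$ to $\omega_2^W$. For $j,i<\omega_1$, the set $\{k:\dot c(k)\in S_{\dot c(j),i}\}$ is forced to be stationary. Take a filter that decides every proper initial segment of $\dot c$ and interprets these $\omega_1$ many names as stationary sets. The range of the resulting function is the required club $F$.

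So assume that $\lambda\geq\omega_3$, and let $\rho=\max(\kappa,\omega_2)$. Put $S_{\kappa\cdot\alpha+i}=S_{\alpha,i}$, and use the notation of \S\ref{sec:active} for this sequence. Suppose that no $\gamma$ and $F$ are as required. The models $W$ and $N[G_\lambda]$ have the same $\lambda$-sequences of members of $N$. So by Lemmas \ref{lem:models} and \ref{lem:meets}, some $b\in G_\lambda$ forces the following statements.
\begin{enumerate}
\item[(a)] No $\gamma$ and $F$ witness $\DSR(\kappa,\lambda)$ for the matrix.
\item[(b)] For every $\zeta<\lambda$ there is $d\in U$ of index $\zeta$ with $a(d)\in\dot G_\lambda$.
\item[(c)] Any union of at most $\kappa$ subsets of $V_\Omega^N$, each of size less than $\lambda$, is contained in some $M\in\mM$ of size less than $\lambda$ for which $\dot G_\lambda$ is $M$-generic.
\end{enumerate}

Work in $N[G_\rho]$. Fix a partition $\langle T_{j,i}:j,i<\kappa\rangle$ of $S^\kappa_\omega$ into stationary sets. One exists in $W$, and hence in $N[G_\rho]$. Fix also $h\colon\kappa\to\kappa\times\kappa$ which takes each value cofinally often.

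Using $\DC_\kappa$, we construct a descending sequence $\langle q_k:k<\kappa\rangle$ below $b$ in $\bP_\lambda/G_\rho$ and an increasing sequence $\langle M_k:k<\kappa\rangle$ from $\mM$. The condition $q_k$ will force that $|M_k|<\lambda$ and that $\dot G_\lambda$ is $M_k$-generic. Write $\gamma_k=\sup_{l<k}(M_l\cap\lambda)$. Stage $k$ has three steps.

\smallskip\noindent
\textbf{Step 1.} Choose a lower bound of $b$ and $\langle q_l:l<k\rangle$. If $k\in T_{j,i}$ and the pair $(j,i)$ was treated in Step 2 of an earlier stage, choose this lower bound so that it forces $\gamma_k\in\dot S_{\kappa\cdot\gamma_j+i}$. We show below that this is possible.

\smallskip\noindent
\textbf{Step 2.} Let $h(k)=(j,i)$. If $j\leq k$, we \emph{treat} the pair $(j,i)$ as follows. Use (b) to extend the current condition so that it forces $a(d_k)\in\dot G_\lambda$ for a specific $d_k\in U$ of index $\kappa\cdot\gamma_j+i$. If $j>k$, put $d_k=\emptyset$.

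\smallskip\noindent
\textbf{Step 3.} Use (c) to extend the current condition to $q_k$ and to choose $M_k$, so that $M_k$ includes
\[\{d_k,\gamma_k\}\cup\bigcup_{l<k}(M_l\cup\{q_l\}).\]

\smallskip
We now justify Step 1. Let $k\in T_{j,i}$, and suppose that $(j,i)$ was treated at a stage $l_0<k$. Put $d=d_{l_0}$. Choose $l_0<l_1<\cdots$ cofinal in $k$. The sequences $\langle M_{l_n}:n<\omega\rangle$ and $\langle q_{l_n}:n<\omega\rangle$ belong to $N$. Hence $M=\bigcup_nM_{l_n}$ belongs to $\mM$. It contains $d$ and each $q_{l_n}$, and $M\cap\lambda=\gamma_k$ has countable cofinality.

Let $q$ be any lower bound of $\langle q_l:l<k\rangle$ in the quotient. Over $N[G_\rho]$, it forces that $\dot G_\lambda$ is $M$-generic and contains $a(d)$ and each $q_{l_n}$. For $p\in\bP_\rho$ below the initial part of $q$, let $p^\frown q$ be the result of replacing that part by $p$. There is $p\in G_\rho$ such that $p^\frown q$ forces the same statement over $N$.

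Let $p'\leq p$ be any member of $\bP^-_\rho$. Then $p'\in M$. So Lemma \ref{lem:active} applies to $M$, $d$,
\[r=p'^\frown q,\qquad\text{and}\qquad A=\{p'\}\cup\{q_{l_n}:n<\omega\}.\]
It yields a condition which lies below $p'$ and below every $q_{l_n}$, and which forces $\gamma_k\in\dot S_{\zeta(d)}$.

Now consider, in $N$, the set of lower bounds of $\{q_{l_n}:n<\omega\}$ that force $\gamma_k\in\dot S_{\zeta(d)}$. We have shown that their initial parts are dense below $p$. So one of these lower bounds belongs to $\bP_\lambda/G_\rho$, and it is as required in Step 1.

This completes the construction. The sequence $\langle\gamma_k:k<\kappa\rangle$ is increasing and continuous. Let $F$ be its range, and let $\gamma<\lambda$ be its supremum. By Theorem \ref{thm:W}(3), the $q_k$ have a lower bound $q^*$.

Every pair $(j,i)$ is treated at some stage. So $q^*$ forces $\gamma_k\in\dot S_{\kappa\cdot\gamma_j+i}$ for all sufficiently large $k\in T_{j,i}$. The quotient adds no $\kappa$-sequences, so $T_{j,i}$ remains stationary and $\gamma$ retains cofinality $\kappa$. Thus $q^*$ forces that $\gamma$ and $F$ witness $\DSR(\kappa,\lambda)$ for the matrix. This contradicts (a), and proves Theorem \ref{thm:main}(1).

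\subsection{Threading wide sequences}
We prove Theorem \ref{thm:main}(2) by checking the hypothesis of Theorem \ref{thm:FLH} for $S=S^\lambda_\omega$. Let $1<\theta<\lambda$, and let $\langle S_{\alpha,i}:\alpha<\lambda,\ i<j_\alpha\rangle$ be given, with each $j_\alpha<\theta$. For some $j<\theta$, the set $S^*=\{\alpha\in S^\lambda_\omega:j_\alpha=j\}$ is stationary. Let $\kappa=\max(\omega_1,|j|^+)$. Then $\kappa$ is regular and $\kappa<\lambda$.

Form a matrix with rows of length $\kappa$, allowing repetitions, in which every row lists $S^*$. For $\alpha\in S^*$, let row $\alpha$ also list the sets $S_{\alpha,i}$ for $i<j$. Let $\gamma$ and $F$ be given by $\DSR(\kappa,\lambda)$ for this matrix. Then $F\cap S^*$ is stationary in $\gamma$, and it is as required in Theorem \ref{thm:FLH}. \hfill$\square$

\begin{corollary}\label{cor:exact}
In $W$, let $\lambda\geq\omega_2$ be regular and not the successor of a singular cardinal, and let $1\leq\theta<\lambda$ be a cardinal. Then $\square(\lambda,\theta)$ holds if and only if $\lambda=\theta^+\geq\omega_3$.
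\end{corollary}

\begin{proof}
Theorem \ref{thm:main} covers the case $\theta^+<\lambda$. By a theorem of Todor\v{c}evi\'c, $\MM(\mathfrak c)$ refutes $\square(\omega_2,\omega_1)$; see \cite[Theorem 2.3]{BLS1}. If $\theta\geq\omega_2$ is regular, then $\theta^{<\theta}=\theta$ in $W$. This implies Jensen's weak square at $\theta$, and hence $\square(\theta^+,\theta)$.
\end{proof}

The next observation shows that the sequences which remain are not peculiar to this forcing.

\begin{proposition}\label{prop:barrier}
Let $W'\models\ZFC$ be an outer model of $N$ in which $|\bR^N|\leq\kappa_0$, and let $n<\omega$. If $\kappa_n$ and $\kappa_{n+1}$ are cardinals in $W'$, then $W'\models\square(\kappa_{n+1},\kappa_n)$.
\end{proposition}

\begin{proof}
Each level of $N|\kappa_0$ is a surjective image of $\bR^N$. Each level of $N|\kappa_{m+1}$ is a surjective image of $\kappa_m^\omega\cap N$, which is a subset of $N|\kappa_m$. By induction, $N|\kappa_n$ has size $\kappa_n$ in $W'$.

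For limit $\alpha<\kappa_{n+1}$, let $\mC_\alpha$ be the set of clubs in $\alpha$ that belong to $N$ and have order type less than $\kappa_n$. If there are none, let $\mC_\alpha$ consist of one club from $N$ of order type $\kappa_n$. This sequence is coherent, and the bound on order types rules out a thread. An injection of $\alpha$ into $\kappa_n$ in $N$ sends clubs of the first kind to bounded subsets of $\kappa_n$, and these belong to $N|\kappa_n$. So $|\mC_\alpha|\leq\kappa_n$.
\end{proof}

\part{Baire category in the Nairian model}

We now work in $V$ and prove Theorem \ref{thm:B}. Fix $\nu=\kappa_\alpha$, and let $\nu'=\kappa_{\alpha+1}$ be the least strong cardinal above $\nu$.

\section{Traces of hod pairs}\label{sec:traces}

\subsection{Notation and earlier results}
We follow the conventions of \cite[\S8.1]{BLS1} and \cite{St} on hod pairs. Strategies have strong hull condensation and full normalization. By an \emph{iterate} we mean a countable complete iterate, equipped with its tail strategy.

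An iterate $\hr$ of $\hq$ is reached by a unique normal tree. This tree is determined by $\hq$ and the premouse of $\hr$. The iteration maps $\pi_{\hq,\hr}$ commute, and the strategy of $\hq$ is the $\pi_{\hq,\hr}$-pullback of the strategy of $\hr$. The direct limit of an $\omega$-sequence of successive iterates is again an iterate.

Let $\hp_0$ be the hod pair obtained by cutting $\mV$ at the successor of the preimage of $\delta$. Let $\hP$ be the set of countable hod pairs that have a common iterate with $\hp_0$. Any two members of $\hP$ have a common iterate. The set $\hP$ is ordinal definable, since it is an equivalence class of the mouse order, which is a prewellorder.

Each $\hq\in\hP$ has a direct limit map $\pi_{\hq,\infty}$ into an initial segment of $\mH$ that contains $\delta$. We say that $\hq$ \emph{catches} $x$ if $x\in\rge(\pi_{\hq,\infty})$, and then $x_\hq$ denotes the preimage of $x$.

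Call $\chi\in(\nu,\nu')$ a \emph{barrier} if, in $\mH$, it is inaccessible and not measurable, and no cardinal in $(\nu,\chi)$ is $\less\chi$-strong. Barriers are cofinal in $\nu'$. To see this, note that each cardinal in $(\nu,\nu')$ fails to be $\beta$-strong for some $\beta<\nu'$. The closure points of the resulting function form a club in $\nu'$ that belongs to $\mH$. Above any given bound, the least inaccessible member of this club is a barrier.

For the rest of this section, fix a barrier $\chi$ and consider only pairs in $\hP$ that catch $\nu$ and $\chi$. We write $\hq|\chi$ for the hod pair obtained by cutting $\hq$ at $\chi_\hq$.

\begin{definition}
The \emph{trace} of $\hq$ is $t(\hq)=\rge(\pi_{\hq,\infty})\cap\mH|\chi$. For a trace $t$ and a set $Y\subseteq\nu$, let
\[t[Y]=\{f(a):f\in t\text{ is a function and }a\in Y^{<\omega}\cap\dom(f)\}.\]
\end{definition}

A trace is a countable elementary submodel of $\mH|\chi$, and $t[Y]$ is the Skolem hull of $t\cup Y$ in $\mH|\chi$. In the terminology of \cite[\S9.2]{BLS1}, $\chi$ is small, regular and properly overlapped. We use the following two consequences of \cite[\S9]{BLS1}.

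\begin{fact}[{\cite[Lemma 9.9]{BLS1}}]\label{fact:split}
Let $\hr$ be an iterate of $\hq$. On the main branch of the normal tree from $\hq$ to $\hr$ there is a pair $\hs$ with the following properties.
\begin{enumerate}
\item The generators of $\pi_{\hq,\hs}$ lie below $\nu_\hs=\nu_\hr$, and the rest of the tree has all its critical points above $\nu_\hr$.
\item $\hr|\chi$ is an iterate of $\hs|\chi$ by a tree whose critical points are above $\nu_\hs$, and the iteration map is the restriction of $\pi_{\hs,\hr}$.
\end{enumerate}
\end{fact}

The cited lemma divides the tree into three consecutive parts. The first has its generators below $\nu_\hr$. The second is above $\nu_\hr$ and has its generators below $\chi_\hr$. The third is above $\chi_\hr$. Since $\chi$ is a barrier, it is not measurable, and no extender with critical point in $(\nu,\chi)$ overlaps it. So the second part is a tree on $\hs|\chi$. This gives (2), with the agreement of strategies coming from \cite[Proposition 8.9]{BLS1}.

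We call $\hs$ the \emph{splitting pair} between $\hq$ and $\hr$. By (1) and the regularity of $\chi$,
\begin{equation}\label{eq:split}
t(\hs)=t(\hq)[Y],\qquad\text{where }Y=t(\hr)\cap\nu=t(\hs)\cap\nu.
\end{equation}

An ordinal $\gamma\leq\nu$ is \emph{closed for} $\hq$ if either $\gamma=\nu$, or $\nu$ is strong and $t(\hq)[\gamma]\cap\nu=\gamma$.

\begin{fact}[{\cite[Lemmas 9.9 and 9.17]{BLS1}}]\label{fact:closed}
Suppose that $\gamma$ is closed for $\hq$ and that $Y_0\subseteq\gamma$ is countable. Then $\hq$ has an iterate $\hs$ such that, for $Y=t(\hs)\cap\nu$, we have $Y_0\subseteq Y\subseteq\gamma$ and $t(\hs)=t(\hq)[Y]$. In particular, $\gamma$ is closed for $\hs$.
\end{fact}

To read this off from the cited lemmas, take an iterate $\hr$ of $\hq$ that catches $\gamma$ and all members of $Y_0$. If $\gamma=\nu$, use the splitting pair. If $\gamma<\nu$, then \cite[Lemma 9.17]{BLS1} gives a pair $\hs$ on the main branch such that $\nu_\hs=\gamma_\hr$ is the critical point of $\pi_{\hs,\hr}$. The generators of $\pi_{\hq,\hs}$ then lie below $\nu_\hs$, and $t(\hs)\cap\nu=t(\hr)\cap\gamma$.

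\subsection{Locality of the direct limit maps}
Traces belong to $N$. The pairs in $\hP$ do not, and two pairs with the same trace may differ above $\chi$. We show that this difference has no effect between $\nu$ and $\chi$.

\begin{lemma}\label{lem:same}
If $t(\hq)=t(\hq')$, then $\hq|\chi=\hq'|\chi$ as hod pairs, and $\pi_{\hq,\infty}$ and $\pi_{\hq',\infty}$ agree on this pair.
\end{lemma}

\begin{proof}
Both premice are the transitive collapse of the trace, and both maps invert the collapse. Let $\hw$ be a common iterate of $\hq$ and $\hq'$. Then $\pi_{\hq,\hw}$ and $\pi_{\hq',\hw}$ agree on the common premouse. Both strategies are therefore the pullback of the strategy of $\hw|\chi$ under the same map.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $t(\hq)=t(\hq')$, and that $\hr'$ is an iterate of $\hq'$ with $t(\hr')\cap\nu=t(\hq')\cap\nu$. Then $\hq$ has an iterate $\hr$ with $t(\hr)=t(\hr')$.
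\end{lemma}

\begin{proof}
Let $\hs$ be the splitting pair between $\hq'$ and $\hr'$. By hypothesis, the range of $\pi_{\hq',\hs}$ includes $\nu_\hs$. So this map is surjective by Fact \ref{fact:split}(1), and $\hs=\hq'$. Thus $\hr'|\chi$ is an iterate of $\hq'|\chi$ by a tree $\mU$ whose critical points are above $\nu_{\hq'}$.

By Lemma \ref{lem:same} we can apply $\mU$ to $\hq$. Let $\hr$ be the resulting iterate. As $\chi_\hq$ is inaccessible in $\hq$, we have $\hr|\chi=\hr'|\chi$. Let $\hw$ be a common iterate of $\hr$ and $\hr'$. It suffices to show that $\pi_{\hr,\hw}$ and $\pi_{\hr',\hw}$ agree on $\hr|\chi$.

The tree $\mU$ does not change the power set of $\nu_\hq$, and its iteration map fixes every subset of $\nu_\hq$. So for every $X\subseteq\nu_\hr$ in $\hr$,
\[\pi_{\hr,\infty}(X)=\pi_{\hq,\infty}(X)=\pi_{\hq',\infty}(X)=\pi_{\hr',\infty}(X).\]
Consequently $\pi_{\hr,\hw}$ and $\pi_{\hr',\hw}$ have the same derived extender $F$ of length $\nu_\hw$.

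Let $\hr_1$ be the splitting pair between $\hr$ and $\hw$, and let $\hr_1'$ be the splitting pair between $\hr'$ and $\hw$. By Fact \ref{fact:split}(1), the premice of $\hr_1|\chi$ and $\hr'_1|\chi$ are both the ultrapower by $F$ of the premouse of $\hr|\chi$. The maps $\pi_{\hr,\hr_1}$ and $\pi_{\hr',\hr'_1}$ both restrict to the ultrapower map.

We claim that the strategies of $\hr_1|\chi$ and $\hr_1'|\chi$ agree as well. Let $\hq_1$ be the splitting pair between $\hq$ and $\hr_1$, and let $\hq_1'$ be the splitting pair between $\hq'$ and $\hr_1'$. With $Y=t(\hw)\cap\nu$, equation \eqref{eq:split} gives
\[t(\hq_1)=t(\hq)[Y]=t(\hq')[Y]=t(\hq_1').\]
So $\hq_1|\chi=\hq_1'|\chi$ by Lemma \ref{lem:same}. By Fact \ref{fact:split}(2), both $\hr_1|\chi$ and $\hr_1'|\chi$ are iterates of this pair. They have the same premouse, so they are reached by the same normal tree and are equal. This proves the claim.

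Finally, by Fact \ref{fact:split}(2) again, $\hw|\chi$ is an iterate of $\hr_1|\chi=\hr_1'|\chi$. Both $\pi_{\hr_1,\hw}$ and $\pi_{\hr_1',\hw}$ restrict to the iteration map between these pairs. Composing this map with the ultrapower map gives the required agreement.
\end{proof}

\subsection{Iterating inside an elementary submodel}
Define
\[E=\{(t(\hq),t(\hr)):\hq\in\hP\text{ catches $\nu$ and $\chi$, and $\hr$ is an iterate of }\hq\}.\]
This is an ordinal definable relation on countable subsets of $\mH|\chi$. So $E\in N$ by Theorem \ref{thm:N}(2).

Suppose that $M\prec V_\Omega^N$ for a limit ordinal $\Omega$, and that $\nu,\mH|\chi,E\in M$. Suppose also that $\gamma=M\cap\nu$ is an ordinal, which equals $\nu$ unless $\nu$ is strong. Call $\hq$ \emph{$M$-small} if
\[t(\hq)[\gamma]=t[\gamma]\qquad\text{for some }t\in M\cap\dom(E).\]
Each $t\in M\cap\dom(E)$ is countable, so $t\subseteq M$ and $t[\gamma]\subseteq M$. Hence if $\hq$ is $M$-small, then $t(\hq)\subseteq M$ and $\gamma$ is closed for $\hq$.

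\begin{lemma}\label{lem:catch}
If $\hq$ is $M$-small and $x\in M\cap\mH|\chi$, then $\hq$ has an $M$-small iterate that catches $x$.
\end{lemma}

\begin{proof}
Let $t$ witness that $\hq$ is $M$-small. Any pair with trace $t$ has an iterate that catches $x$. So there is $t'$ with $(t,t')\in E$ and $x\in t'$. By elementarity we may take $t'\in M$.

Choose $\hq'$ and an iterate $\hr'$ of $\hq'$ with $t(\hq')=t$ and $t(\hr')=t'$. The pair $\hr'$ is $M$-small, so $\gamma$ is closed for it. Since $t(\hq)[\gamma]=t[\gamma]$, there is a countable $Y_0\subseteq\gamma$ with $t(\hq)[Y_0]=t[Y_0]$.

Starting from $Y_0$, apply Fact \ref{fact:closed} $\omega$ many times, alternately on the side of $\hq$ and on the side of $\hr'$. At each step, catch the ordinals below $\nu$ that the other side has caught so far. The two direct limits are an iterate $\hq_1$ of $\hq$ and an iterate $\hr_1'$ of $\hr'$. For some $Y$ with $Y_0\subseteq Y\subseteq\gamma$, they satisfy
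\[t(\hq_1)=t(\hq)[Y],\qquad t(\hr_1')=t'[Y],\qquad t(\hq_1)\cap\nu=t(\hr_1')\cap\nu=Y.\]

Let $\hq_1'$ be the splitting pair between $\hq'$ and $\hr_1'$. By \eqref{eq:split},
\[t(\hq_1')=t[Y]=t(\hq)[Y]=t(\hq_1).\]
So Lemma \ref{lem:local} applies to $\hq_1$, $\hq_1'$ and $\hr_1'$. It gives an iterate $\hr$ of $\hq_1$ with $t(\hr)=t'[Y]$. This pair catches $x$, and $t'$ witnesses that it is $M$-small.
\end{proof}

\section{The proof of Theorem \ref{thm:B}}

The last ingredient is the capturing of statements about $V$ by terms. It comes from \cite{Sa}, and is used in this way in \cite[Claims 10.14 and 10.15]{BLS1}.

\begin{fact}\label{fact:term}
Let $\psi$ be a formula. Let $\bB\in\mH|\xi$ be a partial order, and let $\dot y\in\mH|\xi$ be a $\bB$-name for an $\omega$-sequence of ordinals. Suppose that $\hp$ is an iterate of $\hp_0$ that catches $\bB$ and $\dot y$. Then $\hp$ catches a set $O\subseteq\bB$ such that, for every iterate $\hr$ of $\hp$ and every filter $g\subseteq\bB_\hr$ in $V$ that is generic over $\hr$,
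\[V\models\psi\big(\pi_{\hr,\infty}\circ(\dot y_\hr)^g\big)\iff g\cap O_\hr\neq\emptyset.\]
\end{fact}

We recall the reason. Let $\mV_\hr$ be the result of applying the tree from $\hp_0$ to $\hr$ to all of $\mV$. By \cite[Theorem 8.12]{BLS1}, a further iteration of $\mV_\hr$ above $\delta_\hr$ makes $V$ its derived model. The resulting model defines its own direct limit map, and that map agrees with $\pi_{\hr,\infty}$ below $\delta_\hr$. So the left side of the equivalence is expressed in $\mV_\hr[g]$ by a statement about the derived model which does not depend on $\hr$. The set $O_\hr$ consists of the conditions that force this statement, and the iteration maps preserve it.

\subsection{Choosing $U$ and $z$}
Let $B\subseteq(\nu^\omega)^\omega$ belong to $N$. By Theorem \ref{thm:N}(4), $B\in N|\nu'$. So there are $\beta\in(\nu,\nu')$, a sequence $s\in\beta^\omega$, and a formula $\psi$ such that
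\[e\in B\iff V\models\psi(s,e).\]
Here the ordinal parameters are absorbed into $s$. We identify $(s,e)$ with a single $\omega$-sequence of ordinals by a fixed rearrangement of coordinates.

We use a version of the Vop\v{e}nka algebra. A condition is a nonempty ordinal definable set $b\subseteq\beta^\omega\times(\nu^\omega)^n$, for some $n=n(b)<\omega$. Put $b'\leq b$ if $n(b')\geq n(b)$ and $(s',d\rest n(b))\in b$ for all $(s',d)\in b'$.

There are fewer than $\nu'$ conditions. Indeed, let $\eta$ be the least Woodin cardinal of $\mH$ above $\beta$, so that $\eta<\nu'$. The proof of \cite[Theorem 10.6]{BLS1} gives each ordinal definable subset of $\beta^\omega$ a code in $\mH$ of hereditary size $(\eta^+)^\mH$. So the partial order has an ordinal definable isomorphism with some $\bB\in\mH|\nu'$, and we identify the two.

Let $\dot y\in\mH|\nu'$ be the canonical name for the generic pair. That is, if all members of $b$ have the same ordinal in some coordinate, then $b$ forces that $\dot y$ has that ordinal in that coordinate.

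If $D\in\mH$ is dense in $\bB$, then
\begin{equation}\label{eq:vop}
\{d:(s,d)\in b\text{ for some }b\in D\}\text{ is dense in }\Col(\omega,\nu^\omega).
\end{equation}
To see this, fix $n$. Consider the set of $(s',d)\in\beta^\omega\times(\nu^\omega)^n$ such that no $(s',d')$ with $d'\supseteq d$ lies in a member of $D$. This set is ordinal definable. If it were nonempty, it would be a condition with no extension in $D$.

Choose a barrier $\chi>\beta$ with $\bB,\dot y\in\mH|\chi$, and define traces and $E$ from $\chi$ as in \S\ref{sec:traces}. Let $\hp$ be an iterate of $\hp_0$ that catches $\nu$, $\chi$, $\bB$ and $\dot y$. Let $O$ be given by Fact \ref{fact:term}. Define
\[U=\{d\in(\nu^\omega)^{<\omega}:(s,d)\in b\text{ for some }b\in O\}.\]
Let $z$ be the tuple consisting of $\nu$, $s$, $\mH|\chi$, $E$, $t(\hp)$, $O$, $\bB$, and the isomorphism above. Both $U$ and $z$ belong to $N$.

\subsection{Finding the countable hull}
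Let $\Omega$ and $M\in N$ satisfy hypotheses (1) and (2) of Definition \ref{def:B} in $N$. Let $X\subseteq V_\Omega^N$ be countable. By Theorem \ref{thm:N}(3), Lemma \ref{lem:catch} applies to $M$. The pair $\hp$ is $M$-small, since $t(\hp)\in M$.

Using $\DC$ and Lemma \ref{lem:catch}, choose an increasing sequence of countable models $\tau_n\prec(V_\Omega^N,\in,M)$ and a sequence of successive $M$-small iterates $\hq_n$ of $\hp$. By bookkeeping, arrange that
\begin{itemize}
\item $X\cup\{z\}\subseteq\tau_0$,
\item $t(\hq_n)\subseteq\tau_{n+1}$ for all $n$, and
\item each member of each $\tau_n\cap M\cap\mH|\chi$ is caught by some $\hq_m$.
\end{itemize}
Let $\tau=\bigcup_n\tau_n$ and $\sigma=\tau\cap M$, and let $\hr$ be the direct limit of the $\hq_n$. Then $\tau$ belongs to $N$ and is countable there, and $z\in\sigma\prec V_\Omega^N$. Since each $t(\hq_n)$ is a subset of $M$,
\begin{equation}\label{eq:exact}
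\sigma\cap\mH|\chi=t(\hr).
\end{equation}

We show that $\tau$ is as required. Let $e$ be generic over $\sigma$, and put
\[G_e=\{b\in\bB:(s,e\rest n(b))\in b\},\qquad g=\pi_{\hr,\infty}^{-1}[G_e].\]
The set $G_e$ is a filter. Any two of its members have a lower bound in $G_e$ that is definable from them. So $g$ is a filter, by \eqref{eq:exact}.

Let $\bar D$ be a dense subset of $\bB_\hr$ in $\hr$. Then $D=\pi_{\hr,\infty}(\bar D)$ belongs to $\sigma$. By \eqref{eq:vop} and the genericity of $e$, there is $n$ such that $(s,e\rest n)$ lies in a member $b$ of $D$. By elementarity we can take $b\in\sigma$, and then $\hr$ catches $b$ by \eqref{eq:exact}. Thus $b_\hr\in g\cap\bar D$, and $g$ is generic over $\hr$.

Every ordinal occurring in $(s,e)$ belongs to $\sigma$, and so is caught by $\hr$. The definition of $\dot y$ therefore gives $\pi_{\hr,\infty}\circ(\dot y_\hr)^g=(s,e)$. By Fact \ref{fact:term} and \eqref{eq:exact},
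\[e\in B\iff g\cap O_\hr\neq\emptyset\iff G_e\cap O\cap\sigma\neq\emptyset\iff\exists n\ (e\rest n\in U).\]
The last equivalence holds by elementarity, since $s$, $O$ and each $e\rest n$ belong to $\sigma$. This proves Theorem \ref{thm:B}, and completes the proofs of Theorems \ref{thm:main} and \ref{thm:intro}. \hfill$\square$

\end{document}
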